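\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Homeo}{\mathrm{Homeo}}

\begin{document}

\title[The genus two mapping class group]{A short proof that the genus two\\ mapping class group is linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bigelow--Budney and Korkmaz that the
mapping class group of the closed surface of genus two is linear. Linearity of
the braid groups is proved along the way. We obtain the Lawrence--Krammer
representation from a tensor product of two Burau representations, by changing
the action of each generator on one basis vector. The braid relations and the
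action of the full twist then take a few lines each, and faithfulness follows
from an argument of H\'ee. On five strands we rescale the full twist to $-I$
and induce directly to the genus two group. This gives an explicit faithful
complex representation of dimension sixty. We end with the corresponding results
for punctured spheres and hyperelliptic mapping class groups.
\end{abstract}

\subjclass[2020]{20F36, 57K20, 20C15}
\keywords{Mapping class group, braid group, Burau representation, linearity}

\maketitle

\section{Introduction}

For a closed oriented surface $S$, the \emph{mapping class group} $\Mod(S)$
consists of the isotopy classes of orientation preserving homeomorphisms of $S$.
Diffeomorphisms give the same group. By a \emph{representation} we mean a
homomorphism to $\GL(V)$, where $V$ is a finite dimensional complex vector
space. Injective representations are \emph{faithful}, and groups that have one
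are \emph{linear}.

Bigelow and Budney \cite{BB} and, independently, Korkmaz \cite{Korkmaz} proved
that the mapping class group of the genus two surface is linear. Their
representations have dimensions $64$ and $2^{10}3^55^3$ respectively. Our purpose
is to give a simpler proof, which yields dimension $60$.

Both earlier proofs quote the theorem of Bigelow \cite{Bigelow} and Krammer
\cite{Krammer} that the Lawrence--Krammer representation \cite{Lawrence} of the
braid group is faithful. Most of the difficulty lies in that theorem, so we
assume neither the faithfulness nor the existence of this representation. Both
are proved in Section~\ref{BRAID}. Section~\ref{GENUS2} passes to genus two,
using the classical theorem of Birman and Hilden, and completes the proof.
Section~\ref{MATRICES} lists the matrices, and Section~\ref{REMARKS} treats two
related families of groups.

The shortest complete proof that we can assemble from the literature has four
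stages: verify the braid relations for Krammer's matrices, compute the full
twist, prove faithfulness by the method of H\'ee \cite{Hee}, and pass to genus
two as in \cite{BB}. We keep the third stage and shorten the other three.
\begin{itemize}
\item Krammer leaves the braid relations to the reader as a tedious computation.
Castella \cite{Castella}, working with more general Artin groups, checks them by
a case analysis in the root system. In our tensor product description the
relation $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ is
inherited from the Burau representation on all but three basis vectors, and these
take two lines.
\item The full twist is computed in \cite{BB} by appeal to the module of forks,
and in \cite{Krammer} by a matrix identity and a determination of the
centralizer. Here it suffices to follow one vector.
\item Bigelow and Budney make the full twist act trivially, induce to the mapping
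class group of the six-punctured sphere, and add the symplectic representation to
detect the hyperelliptic involution. But the full twist on five strands maps to
that involution. If it is made to act as $-I$, the induced representation is
already faithful. This accounts for the drop from $64$ to $60$.
\end{itemize}

Several of the ideas used below are due to others. Positivity at $t=0$ is
Krammer's. Lemma~\ref{hee} and the way it is applied are H\'ee's; see also the
account in \cite[Section 2.2]{Castella}. Rescaling and inducing come from
\cite{BB}, and Korkmaz also induces. Castella writes each generator as its value
at $t=0$ plus a map of rank one. Krammer notes that $t=1$ gives the symmetric
square of the Burau representation, and Kosyak \cite{Kosyak} obtains the general
case by quantizing that square. We have not found in earlier work the construction
of Section~\ref{BRAID} or the rescaling to $-I$.

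We write $\Sigma_2$ for the closed oriented surface of genus two, and
$\Mod(S^2,n)$ for the mapping class group of the sphere with $n$ marked points,
which may be permuted. The braid group $B_n$ has generators
$\sigma_1,\dots,\sigma_{n-1}$, subject to the \emph{braid relations}
$\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and
$\sigma_i\sigma_m=\sigma_m\sigma_i$ for $|i-m|\ge2$. A braid is \emph{positive}
if it is a product of generators, possibly empty, and its \emph{length} is then
the number of factors. The \emph{half twist} $\Delta$ is the positive braid in
which every two strands cross exactly once. For $n\ge3$, the \emph{full twist}
$\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n$ generates the center of $B_n$
\cite{Chow}.

\section{The braid group}
\label{BRAID}

This section contains the algebraic part of the argument.

\begin{thm}\label{braid}
For $n\ge3$, the group $B_n$ has a faithful representation of dimension
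$\binom n2$ in which $\Delta^2$ acts as a scalar.
\end{thm}

Fix a rational number $q$ with $0<q<1$ and a transcendental number $t\in\C$. Let
$U$ and $W$ have bases $u_1,\dots,u_n$ and $w_1,\dots,w_n$. For $1\le i<n$,
define $s_i$ on both spaces by
\begin{equation}\label{burau}
\begin{aligned}
s_iu_i&=qu_{i+1}, &\qquad s_iu_{i+1}&=u_i+(1-q)u_{i+1},\\
s_iw_{i+1}&=qw_i, & s_iw_i&=w_{i+1}+(1-q)w_i,
\end{aligned}
\end{equation}
with the other basis vectors fixed. These are the Burau representation
\cite{Burau} and its mirror image, where the \emph{mirror symmetry} exchanges
$u_j$ with $w_{n+1-j}$ and $s_i$ with $s_{n-i}$. So the $s_i$ are invertible and
satisfy the braid relations. The same is true of their diagonal action on
$U\otimes W$.

Put
\[
\bar u_j=qu_j+(q-1)\sum_{l<j}u_l,\qquad
\bar w_j=qw_j+(q-1)\sum_{l>j}w_l .
\]
Since $s_i$ fixes $u_i+u_{i+1}$ and $w_i+w_{i+1}$, it fixes $\bar u_j$ and
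$\bar w_j$ for $j\ne i,i+1$. Substituting \eqref{burau} gives
\begin{equation}\label{bar}
\begin{aligned}
s_i\bar u_{i+1}&=\bar u_i, &\qquad s_i\bar u_i&=q\bar u_{i+1}+(1-q)\bar u_i,\\
s_i\bar w_i&=\bar w_{i+1}, & s_i\bar w_{i+1}&=q\bar w_i+(1-q)\bar w_{i+1}.
\end{aligned}
\end{equation}

For $j<k$ let
\[
x_{jk}=u_j\otimes w_k,\qquad y_{jk}=\bar u_j\otimes\bar w_k .
\]
Let $V$ be the span of the $x_{jk}$, and let $V_i$ be the span of all of them
except $x_{i,i+1}$. By \eqref{burau}, $s_i$ preserves $V_i$. The vector $y_{jk}$
is a combination of the $x_{lm}$ with $l\le j$ and $m\ge k$. It therefore lies in
$V$, and it lies in $V_i$ unless $(j,k)=(i,i+1)$. Define $L_i\colon V\to V$ by
\[
L_i=s_i\ \text{ on }V_i,\qquad L_ix_{i,i+1}=t\,y_{i,i+1}.
\]
Thus $L_i$ acts by \eqref{burau} and \eqref{bar} on every $x_{jk}$ and $y_{jk}$
with $(j,k)\ne(i,i+1)$. The definition respects the mirror symmetry.

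\begin{lem}\label{relations}
The $L_i$ are invertible and satisfy the braid relations.
\end{lem}

\begin{proof}
The map $L_i$ is invertible on $V_i$ and acts on the line $V/V_i$ as $tq^2$, so
it is invertible.

Fix $i<m$. Divide $\{1,\dots,n\}$ into \emph{blocks}, the orbits of the group
generated by the transpositions $(i,i+1)$ and $(m,m+1)$. Blocks are intervals, so
$s_i$ and $s_m$ preserve the span of the $x_{jk}$ with $j$ and $k$ in different
blocks. On this span $L_i=s_i$ and $L_m=s_m$, so the required relation holds
there. It remains to consider $j$ and $k$ in the same block.

If $m>i+1$, then $L_m$ fixes $x_{i,i+1}$ and $y_{i,i+1}$. Hence $L_iL_m$ and
$L_mL_i$ both send $x_{i,i+1}$ to $ty_{i,i+1}$. The same argument applies to
$x_{m,m+1}$.

If $m=i+1$, abbreviate the indices $i,i+1,i+2$ to $1,2,3$. Then
\begin{equation}\label{local}
\begin{aligned}
L_1x_{13}&=qx_{23}, &\quad L_1x_{23}&=x_{13}+(1-q)x_{23}, &\quad L_1y_{23}&=y_{13},\\
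L_2x_{13}&=qx_{12}, & L_2x_{12}&=x_{13}+(1-q)x_{12}, & L_2y_{12}&=y_{13},
\end{aligned}
\end{equation}
and therefore
\begin{align*}
L_1L_2L_1x_{13}&=qt\,L_1y_{23}=qt\,y_{13}=qt\,L_2y_{12}=L_2L_1L_2x_{13},\\
L_1L_2L_1x_{12}&=t\,L_1y_{13}=qt\,y_{23}+(1-q)t\,y_{13}
 =L_2L_1\bigl(x_{13}+(1-q)x_{12}\bigr).
\end{align*}
The last expression is $L_2L_1L_2x_{12}$. The case of $x_{23}$ is the mirror
image of this one.
\end{proof}

Let $L\colon B_n\to\GL(V)$ be the representation with $L(\sigma_i)=L_i$.

\begin{lem}\label{twist}
$L(\Delta^2)=q^{2n}t^2I$.
\end{lem}

\begin{proof}
We have
$\Delta=(\sigma_1\cdots\sigma_{n-2})\,\sigma_{n-1}\,(\sigma_{n-2}\cdots\sigma_1)\,\Delta'$,
where $\Delta'$ is the half twist of the middle $n-2$ strands. The factor
$\Delta'$ fixes $x_{1n}$, and the other three act in turn by
\[
x_{1n}\ \mapsto\ q^{n-2}x_{n-1,n}\ \mapsto\ q^{n-2}t\,y_{n-1,n}\ \mapsto\
q^{n-2}t\,y_{1n}=q^nt\,x_{1n}.
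\]
So $x_{1n}$ lies in the $q^{2n}t^2$-eigenspace of $L(\Delta^2)$. This eigenspace
is invariant because $\Delta^2$ is central. It then contains every $x_{jk}$,
since $L_jx_{jk}=qx_{j+1,k}$ and $L_{k-1}x_{jk}=qx_{j,k-1}$ when $k-j\ge2$.
\end{proof}

For a positive braid $b$, the matrix of $L(b)$ in the basis $\{x_{jk}\}$ has
entries in $\Q[t]$. As $t$ is transcendental, we may replace it by $0$. Call the
resulting matrix $M(b)$, and write $e_i=x_{i,i+1}$. Then $M$ is multiplicative,
and $M(\sigma_i)e_i=0$. Each entry of $M(\sigma_i)$ is $0$, $1$, $q$ or $1-q$, so
every $M(b)$ has nonnegative entries.

\begin{lem}[H\'ee]\label{hee}
If $b$ is positive and $M(b)e_i=0$, then $b=b'\sigma_i$ with $b'$ positive.
\end{lem}

\begin{proof}
We use induction on the length of $b$. Clearly $b\ne1$, so $b=b_1\sigma_m$ with
$b_1$ positive, and we may assume $m\ne i$. The vector $M(\sigma_m)e_i$ is
nonnegative, and its $e_i$-coordinate is $1$ or $1-q$. The nonnegative matrix
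$M(b_1)$ kills this vector, so it kills $e_i$. By induction $b_1=b_2\sigma_i$
with $b_2$ positive.

If $|i-m|\ge2$, then $b=b_2\sigma_m\sigma_i$. If $|i-m|=1$, then \eqref{local}
gives $M(\sigma_i\sigma_m)e_i=qe_m$, so $M(b_2)e_m=0$. By induction
$b_2=b_3\sigma_m$ with $b_3$ positive, and
$b=b_3\sigma_m\sigma_i\sigma_m=b_3\sigma_i\sigma_m\sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{braid}]
Only faithfulness remains. Being central, $\Delta^2$ equals every cyclic rotation
of the word $(\sigma_1\cdots\sigma_{n-1})^n$, so each $\Delta^2\sigma_i^{-1}$ is
positive. Hence every braid has the form $ab^{-1}$ with $a$ and $b$ positive.

Write an element of $\ker L$ in this form with least total length. Then
$L(a)=L(b)$, so $M(a)=M(b)$. If $a$ ends in $\sigma_i$, then $M(b)e_i=M(a)e_i=0$,
and by Lemma~\ref{hee} we can cancel $\sigma_i$ from both $a$ and $b$. This
contradicts minimality. So $a=1$, and likewise $b=1$.
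\end{proof}

\section{The genus two surface}
\label{GENUS2}

We now deduce the main result.

\begin{thm}\label{main}
The group $\Mod(\Sigma_2)$ has a faithful representation of dimension $60$.
\end{thm}

Regard $\Sigma_2$ as the double cover of $S^2=\C\cup\{\infty\}$ branched over
$P\cup\{\infty\}$, where $P=\{1,2,3,4,5\}$. Let $\iota\in\Mod(\Sigma_2)$ be the
class of the deck involution. The real segments $[1,2],\dots,[4,5],[5,\infty]$
lift to a chain of five simple closed curves. The Dehn twists $T_1,\dots,T_5$
about these curves satisfy the braid relations.

The theorem of Birman and Hilden \cite{BH} (see also \cite[Section 4]{MW}) says
that $\iota$ has order two, that
\begin{equation}\label{bh}
T_5\cdots T_1T_1\cdots T_5=\iota,\qquad (T_1\cdots T_5)^6=1,
\end{equation}
and that there is a surjection $\Theta\colon\Mod(\Sigma_2)\to\Mod(S^2,6)$ with
kernel $\langle\iota\rangle$, taking $T_i$ to the half twist along the $i$th
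segment.

Define $\psi\colon B_5\to\Mod(\Sigma_2)$ by $\psi(\sigma_i)=T_i$, and let $H$ be
its image. The next statement is a standard consequence of the Birman--Hilden
theorem.

\begin{prop}\label{index}
The subgroup $H$ has index six, and $\ker\psi=\langle\Delta^4\rangle$.
\end{prop}

\begin{proof}
The stabilizer of $\infty$ has index six in $\Mod(S^2,6)$. It is
$\pi_0\Homeo^+(\C,P)$, where $\Homeo^+(\C,P)$ is the fiber of the fibration
$f\mapsto f(P)$ from $\Homeo^+(\C)$ to the space of five-point subsets of $\C$.
The base has fundamental group $B_5$, and the connecting homomorphism takes
generators to half twists, so it is $\Theta\psi$; see \cite[Chapter 4]{Birman}.
The total space deformation retracts to the circle of rotations \cite{Kneser},
and one full rotation moves $P$ through the braid $\Delta^2$. By the homotopy
exact sequence, $\Theta\psi$ maps $B_5$ onto the stabilizer with kernel
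$\langle\Delta^2\rangle$.

The full twist on six strands is the full twist on the first five, times the loop
of the sixth strand around them:
\[
(\sigma_1\cdots\sigma_5)^6=(\sigma_1\cdots\sigma_4)^5\,
(\sigma_5\cdots\sigma_1\sigma_1\cdots\sigma_5).
\]
So \eqref{bh} gives $\psi(\Delta^2)=\iota$. Hence $H$ is the whole preimage of
the stabilizer, and $\ker\psi=\langle\Delta^4\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $n=5$ in Section~\ref{BRAID}, so that $\dim V=10$. Choose $\mu\in\C$ with
$\mu^{20}q^{10}t^2=-1$. The braid relations are homogeneous, so
$L'(\sigma_i)=\mu L_i$ defines a representation of $B_5$. Since $\Delta^2$ has
length $20$, Lemma~\ref{twist} gives $L'(\Delta^2)=-I$.

If $L'(\beta)=I$, then $L(\beta)$ is scalar. As $L$ is faithful, $\beta$ is
central, and so it is a power of $\Delta^2$. Therefore
$\ker L'=\langle\Delta^4\rangle=\ker\psi$, and $L'$ descends to a faithful
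representation of $H$.

The induced module $\C[\Mod(\Sigma_2)]\otimes_{\C[H]}V$ is a direct sum of six
copies of $V$, which are permuted like the cosets of $H$. An element that acts
trivially preserves the copy $1\otimes V$, so it lies in $H$. It acts on that
copy through the faithful representation of $H$, so it is the identity.
\end{proof}

\section{Matrices}
\label{MATRICES}

The definition of $L_i$ expands to
\[
L_ix_{jk}=
\begin{cases}
x_{jk} & \{j,k\}\cap\{i,i+1\}=\emptyset,\\
qx_{i+1,k} & j=i,\ k>i+1,\\
x_{ik}+(1-q)x_{i+1,k} & j=i+1,\\
qx_{ji} & j<i,\ k=i+1,\\
x_{j,i+1}+(1-q)x_{ji} & k=i,\\
t\,\bar u_i\otimes\bar w_{i+1} & j=i,\ k=i+1.
\end{cases}
\]
In the basis $\{q^jx_{jk}\}$ these are the transposes of the matrices in
\cite[Section 3]{Krammer}.

For the induced module, put $c_j=T_jT_{j+1}\cdots T_5$ for $j\le5$, and $c_6=1$.
The class $\Theta(c_j)$ takes $\infty$ to the $j$th branch point, so the $c_j$
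represent the left cosets of $H$. Let
\[
\alpha_i=(\sigma_i\cdots\sigma_4)(\sigma_1\sigma_2\sigma_3)^4
(\sigma_i\cdots\sigma_4)^{-1}\in B_5 ,
\]
where $\sigma_i\cdots\sigma_4$ is empty for $i=5$. The representation of
Theorem~\ref{main} is given by
\[
T_i(c_j\otimes v)=
\begin{cases}
c_j\otimes L'(\sigma_{i-1})v & j<i,\\
c_{i+1}\otimes L'(\alpha_i)v & j=i,\\
c_i\otimes v & j=i+1,\\
c_j\otimes L'(\sigma_i)v & j>i+1.
\end{cases}
\]
The last two cases are immediate, and the first follows from
$c_jT_m=T_{m+1}c_j$ for $j\le m\le4$. For the second, put $h=T_i\cdots T_4$. The
same identity gives $c_ih=c_{i+1}c_i$, so
\[
c_{i+1}^{-1}T_ic_{i+1}=c_{i+1}^{-1}c_i=c_ih^{-1}=hT_5h^{-1}.
\]
Hence $T_ic_i=T_i^2c_{i+1}=c_{i+1}\,hT_5^2h^{-1}$. The chain relation
$T_5^2=(T_1T_2T_3)^4$ \cite[Section 4.4]{FM} shows that
$hT_5^2h^{-1}=\psi(\alpha_i)$.

\section{Remarks}
\label{REMARKS}

For $n\ge4$, the fibration in Proposition~\ref{index}, with $n-1$ points in place
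of five, identifies $B_{n-1}/\langle\Delta^2\rangle$ with a subgroup of index $n$
in $\Mod(S^2,n)$. Rescaling $L$ so that $\Delta^2$ acts as $I$, and inducing,
recovers the result of \cite{BB} that $\Mod(S^2,n)$ has a faithful representation
of dimension $n\binom{n-1}{2}$.

In genus $g\ge2$, the \emph{hyperelliptic mapping class group} is the centralizer
of a hyperelliptic involution. The Birman--Hilden theorem holds for this group in
the form stated in Section~\ref{GENUS2}, with $2g+1$ twists and $2g+2$ in place
of $6$. The proof of Proposition~\ref{index} then shows that
$B_{2g+1}/\langle\Delta^4\rangle$ is a subgroup of index $2g+2$. Rescaling
$\Delta^2$ to $-I$ and inducing gives a faithful representation of dimension
$(2g+2)\binom{2g+1}{2}$, which is $2g$ less than the dimension obtained in
\cite{BB}.

\end{document}
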